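\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{{\bf R}}
\newcommand{\HH}{{\cal H}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ov}{\overline}
\begin{document}

\title{\bf Global rough solutions of the extended Schr\"odinger--Benjamin--Ono system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Schr\"odinger--Benjamin--Ono system with the full Benjamin--Ono nonlinearity is proved to be globally well-posed in $H^s(\R)\times H^{s-1/2}(\R)$ for every $s>0$, for data of any size and coupling constants of any sign. This range is optimal up to the endpoint. The main tools are a normal form built from Jost solutions and an interaction Morawetz estimate for rough potentials.
\end{abstract}

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
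\footnotetext{{\it 2020 Mathematics Subject Classification:} 35Q55, 35Q35, 37K15}
\setcounter{section}{-1}

\section{Introduction}
We study the system
\begin{align}
i\partial_tu+\partial_x^2u&=\alpha uv+\gamma|u|^2u,\label{S}\\
\partial_tv+\nu\partial_x|\partial_x|v+\mu\partial_x(v^2)&=\beta\partial_x(|u|^2)\label{BO}
\end{align}
for $U=(u,v)$ and $x,t\in\R$, with real coefficients and data
\begin{equation}\label{data}
U(0)=U_0=(u_0,v_0)\in\HH^s:=H^s(\R;{\bf C})\times H^{s-\frac12}(\R;\R).
\end{equation}

For $\mu=\gamma=0$ this is the model of Funakoshi and Oikawa \cite{FO} for a short surface wave $u$ and a long internal wave $v$. In that case the problem is semilinear. Bekiranov, Ogawa and Ponce \cite{BOP} solved it locally for $s\ge0$ and $|\nu|\ne1$. Pecher \cite{P} treated $|\nu|=1$ for $s>0$, and obtained global solutions for $s>\frac13$ when $\nu>0$ and $\alpha/\beta<0$. Angulo, Matheus and Pilod \cite{AMP} proved global well-posedness for $s\ge0$ and $0<|\nu|\neq1$.

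For $\mu\nu\neq0$ the system is called extended. It contains the Benjamin--Ono equation as the case $u=0$, and so it cannot be solved by iteration in any Sobolev space \cite{MST}. Linares, Mendez and Pilod \cite{LMP} proved local well-posedness for $s>\frac74$. Dai and Forlano \cite{DF} lowered this to $s\ge\frac12$; see also \cite{C} for finite depth. For $\alpha=\beta=-\nu=1$ they obtained global solutions in the energy space $\HH^1$, provided $\|u_0\|_{L^2}$ is small. They also noted that the problem is ill-posed for $s<0$, by \cite{BL}. Two questions are left open in \cite{DF}. The first is whether the smallness condition can be removed; the conservation laws do not control the term $\int v^3$ in the energy when the mass is large. The second is what happens for $0\le s<\frac12$, where $v\notin L^2$. For the Benjamin--Ono equation itself, Killip, Laurens and Vi\c{s}an \cite{KLV} reached all $s>0$. They used commuting flows, which are not available for the system.

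We answer both questions, apart from the endpoint $s=0$, which is not treated here. Our main result (Theorem \ref{main}) is that {\it for $\mu\nu\ne0$ and arbitrary $\alpha,\beta,\gamma$, the problem (\ref{S})--(\ref{data}) is globally well-posed in $\HH^s$ for every $s>0$, with no restriction on the size of the data.} As in \cite{IK,KLV}, this means that the flow on smooth data has a unique continuous extension. Global existence for large mass is new even for smooth data.

The proof has two main parts. The first is a Lipschitz estimate for the {\it forced} Benjamin--Ono equation in the whole subcritical range of negative Sobolev spaces (Theorem \ref{stab}). We construct holomorphic coordinates in which the unforced equation is linear up to a bounded Lipschitz term. At high frequencies the coordinate is a reflection coefficient of Fokas and Ablowitz \cite{FA}. The scattering theory in \cite{W} requires decaying potentials. We avoid this by normalizing with Tao's gauge \cite{T}; a related factorization is used for high energy asymptotics in \cite{W}. At low frequencies we use the function $m$ of \cite{KLV}, and the observation made there that rough functions with positive frequencies can be multiplied. Gassot and Laurens \cite{GL} used linearizing coordinates to treat a smoothing perturbation on the circle. A Lipschitz estimate such as ours is false on the circle \cite{GKT}.

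The second part is a version of the bilinear estimate of Ozawa and Tsutsumi \cite{OT} for a rough real potential. It holds on arbitrarily long time intervals and is linear in the size of the potential (Proposition \ref{long}). It comes from an interaction Morawetz identity in the spirit of \cite{PV,IT}. After scaling, it keeps $v$ small for a time which, in the original variables, depends only on the mass of $u$. The idea of controlling the growth of the long wave by the mass alone is due to Colliander, Holmer and Tzirakis \cite{CHT}.

Replacing $v$ by $-\mu v/\nu$ changes $\alpha,\beta$ and makes $\mu=-\nu$. We assume this from now on. With $D=-i\partial_x$, equation (\ref{BO}) is then the case $f=\beta|u|^2$ of
\begin{equation}\label{F}
\partial_tv=\partial_x\big(-\nu B(v)+f\big),\qquad B(v):=|D|v-v^2 .
\end{equation}

We use the following notation. The $L^2(\R)$ norm is $\|\cdot\|$, a prime means $\partial_x$, and $\tau_zf=f(\cdot-z)$. The projections onto positive and negative frequencies are $\Pi_\pm$, and $v_\pm=\Pi_\pm v$. Fix an even $\chi\in C_0^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. For $N,K\in\{1,2,4,\dots\}$ let $P_{\le N}=\chi(D/N)$, $P_1=P_{\le1}$, and $P_N=P_{\le N}-P_{\le N/2}$ if $N\ge2$. A function of $(x,t)$ is {\it smooth} if it is $C^1$ in $t$ with values in $H^\infty$. Time intervals $I$ are compact, with left endpoint $t_0$. We put
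\[
Jf(x)=\int_{-\infty}^xf,\qquad J^*f(x)=\int_x^\infty f,\qquad \|f\|_*=\sup_{a<b}\Big|\int_a^bf\Big| .
\]
Throughout, $0<\sigma<\frac12$ and
\[
Y=H^{\sigma-\frac12},\qquad Z=\{F\in L^\infty:F'\in Y\},\qquad \|F\|_Z=\|F\|_{L^\infty}+\|F'\|_Y .
\]
We have $H^{\sigma+1/2}\subset Z$, and $1-P_{\le1}$ maps $Z$ into $H^{\sigma+1/2}$. The Sobolev product laws therefore give
\begin{equation}\label{prod}
\|Ff\|_Y\lesssim\|F\|_Z\|f\|_Y,\qquad \|fg\|_Y\lesssim\|f\|_{H^\sigma}\|g\|_{H^\sigma},
\end{equation}
and $Z$ is a Banach algebra. Characteristic functions of intervals are uniformly bounded multipliers on $H^r$ for $|r|<\frac12$ \cite{Str}. Hence
\begin{equation}\label{star}
\|fg\|_*\lesssim\|f\|_Y\|g\|_{H^{1/2-\sigma}},\qquad \|J(fg)\|_Z\lesssim\|f\|_Y\|g\|_{H^{\sigma+1/2}} .
\end{equation}
Here $J(fg)$ is defined by density, and it has the limits $0$ at $-\infty$ and $\int fg$ at $+\infty$. Finally, for $\kappa\ge1$ let $f^\kappa(x)=\kappa^{-1}f(x/\kappa)$, and put
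\[
|f|_N^2:=\|f^N\|^2_{H^{(\sigma-1)/2}}=N^{-1}\int\langle\xi/N\rangle^{\sigma-1}|\hat f(\xi)|^2d\xi .
\]
Comparing Fourier weights gives
\begin{equation}\label{scal}
\|f^\kappa\|_Y\le\kappa^{-\sigma}\|f\|_Y,\qquad
\sum_NN^{2\sigma}|f|_N^2\sim\sum_NN^{2\sigma}\|f^N\|_{H^{-1/2}}^2\sim\|f\|_Y^2 .
\end{equation}

\section{Local existence}
Let $S=i\partial_t+\partial_x^2$. For smooth $u$ put
\[
\rho^u_z=u\,\ov{\tau_zu},\qquad A^u_z=-i\big(Su\,\ov{\tau_zu}-u\,\ov{\tau_zSu}\big).
\]
Let $\omega_N(\xi)=(\xi/N)\chi(\xi/N)^2$. There is a Schwartz function $\varphi$ such that $\ov{\omega_N(D)f}=\int\varphi_N(z)\ov{\tau_zf}\,dz$, where $\varphi_N(z)=N\varphi(Nz)$.

\begin{lemma}\label{mor}
For smooth $u,w$ let $I_N=\iint\varphi_N(z)\,\rho_z^u\,J\ov{\rho_z^w}\,dx\,dz$. Then
\begin{gather}
|I_N|\le\iint|\omega_N(\xi-\eta)|\,|\hat u(\xi)|^2|\hat w(\eta)|^2\,d\xi\,d\eta,\label{M1}\\
\frac{d}{dt}I_N=\frac2N\|P_{\le N}(u\ov w)'\|^2+\iint\varphi_N(z)\big(A^u_z\,J\ov{\rho^w_z}+\rho_z^u\,J\ov{A_z^w}\big)\,dx\,dz.\label{M2}
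\end{gather}
\end{lemma}
{\bf Proof:} With $p_y=u\,\ov{\tau_yw}$ we have $I_N=\int_0^\infty\langle p_y,\omega_N(D)p_y\rangle\,dy$. Plancherel's theorem in $(x,y)$ gives (\ref{M1}). Now insert $u_t=iu''-iSu$ and $w_t=iw''-iSw$. The terms containing $S$ give the double integral in (\ref{M2}). The other terms contribute $ip_y''-2D\partial_yp_y$ to $\partial_tp_y$. Their contribution to $dI_N/dt$ is therefore
\[
-2\int_0^\infty\partial_y\langle p_y,D\omega_N(D)p_y\rangle\,dy=\frac2N\|P_{\le N}p_0'\|^2.\qquad\Box
\]

On an interval $I$ define
\[
[u]^2=\sup_I\|u\|^2+\sup_z\int_I\|Su\,\ov{\tau_zu}\|_*\,dt,\qquad [u]_r^2=\sum_NN^{2r}[P_Nu]^2 .
\]
These quantities are translation invariant and finite for smooth $u$, and $\|u\|_{L^\infty H^r}\lesssim[u]_r$. We never use a triangle inequality for them.

\begin{prop}\label{lin}
Let $|I|\le1$ and $r>0$, and let all functions be smooth. Then
\begin{equation}\label{bil}
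\|u\ov w\|_{L^2H^{r+1/2}}\lesssim[u]_r[w]_\sigma+[u]_\sigma[w]_r .
\end{equation}
If $Sw=V_1u_1+V_2u_2$, then
\begin{equation}\label{duh}
[w]_r\lesssim\|w(t_0)\|_{H^r}+\sum_{j=1,2}\big(\|V_j\|_{L^2Y}[u_j]_r+\|V_j\|_{L^2H^{r-1/2}}[u_j]_\sigma\big).
\end{equation}
\end{prop}
{\bf Proof:} Both $|\int A\,J\rho|$ and $|\int\rho\,JA|$ are at most $\|A\|_*\|\rho\|_{L^1}$. Integrating (\ref{M2}) thus gives
\begin{equation}\label{dy}
\|P_N(u\ov w)\|_{L^2_{xt}}\lesssim N^{-1/2}[u][w]
\end{equation}
for $N\ge2$. For $N=1$ this follows from Bernstein's inequality. Apply (\ref{dy}) to the dyadic pieces of $u$ and $w$. One of the two frequencies must be $\gtrsim N$, and $\sum_K[P_Ku]\lesssim[u]_\sigma$. Schur's test now gives (\ref{bil}).

For (\ref{duh}) write $w_N=P_Nw$. The $L^2$ identity gives
\[
[w_N]^2\lesssim\|w_N(t_0)\|^2+\sum_{j}\sum_K\sup_z\int_I\|P_N(V_jP_Ku_j)\,\ov{\tau_zw_N}\|_*\,dt .
\]
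We drop $j$ and write $u_K=P_Ku$. Since $P_N$ is an average of translations with a kernel bounded in $L^1$, it can be removed because of the supremum over $z$.

\noindent\underline{Case 1:} $K>N/8$. By (\ref{star}) and (\ref{dy}) the term is bounded by a constant times
\[
\|V\|_{L^2Y}\sup_z\|u_K\ov{\tau_zw_N}\|_{L^2H^{1/2-\sigma}}\lesssim\|V\|_{L^2Y}[u_K][w_N].
\]
\underline{Case 2:} $K\le N/8$. Before removing $P_N$, replace $V$ by its part $\tilde V_N$ with frequencies $N/4\le|\xi|\le4N$. The product $u_K\ov{\tau_zw_N}$ has frequencies in the same set. Cauchy--Schwarz and (\ref{dy}) give the bound $N^{-1/2}\|\tilde V_N\|_{L^2_{xt}}[u_K][w_N]$.

Altogether, with a sum over $j$ understood,
\[
[w_N]\lesssim\|w_N(t_0)\|+\|V\|_{L^2Y}\sum_{K>N/8}[u_K]+N^{-1/2}\|\tilde V_N\|_{L^2_{xt}}[u]_\sigma .
\]
Multiply by $N^r$ and take the $\ell^2$ norm. \hfill$\Box$

\medskip
These estimates recover the derivative lost in the coupling, so smooth solutions can be constructed by the energy method (compare \cite{LMP}).

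\begin{theorem}\label{loc}
For $U_0\in\HH^\infty$ with $\|U_0\|_{\HH^{5/2}}\le R$ there is a unique smooth solution on an interval $[0,\delta(R)]$. Two smooth solutions on $[0,T]$ which are bounded by $R$ in $\HH^{5/2}$ satisfy
\begin{equation}\label{weak}
\|U-\tilde U\|_{L^\infty\HH^{1/2}}\le C(R,T)\|U_0-\tilde U_0\|_{\HH^{1/2}} .
\end{equation}
\end{theorem}
{\bf Proof:} Start from $U_1=0$. Let $U_{n+1}$ be the smooth solution, with data $U_0$, of the linear equations
\begin{align*}
Su_{n+1}&=(\alpha v_n+\gamma|u_n|^2)u_{n+1},\\
\partial_tv_{n+1}&=-\nu|D|v_{n+1}'+2\nu v_nv_{n+1}'+\beta(|u_{n+1}|^2)' .
\end{align*}
Let $k\ge2$ be an integer and $r=k+\frac12$. Suppose that $U_n$ on $I$, and $U_{n+1}(t_0)$, are bounded by $R'$ in $\HH^{5/2}$. If $|I|$ is small depending on $k$ and $R'$, Proposition \ref{lin} gives $[u_{n+1}]_\sigma\lesssim R'$ and, with $C=C(k,R')$,
\begin{gather*}
[u_{n+1}]_r\lesssim\|u_{n+1}(t_0)\|_{H^r}+C|I|^{1/2}\|U_n\|_{L^\infty\HH^r},\\
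\|(|u_{n+1}|^2)'\|_{L^1H^k}\le C|I|^{1/2}[u_{n+1}]_r .
\end{gather*}
The usual energy inequality reads
\[
\frac d{dt}\|v_{n+1}\|_{H^k}\lesssim\|v_n\|_{H^2}\|v_{n+1}\|_{H^k}+\|v_{n+1}\|_{H^2}\|v_n\|_{H^k}+\|(|u_{n+1}|^2)'\|_{H^k}.
\]
For $|I|\le\delta(k,R')$ we obtain, first for $k=2$ and then for all $k$,
\begin{equation}\label{it}
\|U_{n+1}\|_{L^\infty\HH^r}\le c_k\|U_{n+1}(t_0)\|_{\HH^r}+\tfrac12\|U_n\|_{L^\infty\HH^r},
\end{equation}
where $c_k\ge1$ does not depend on $R'$. Take $R'=2c_2R$. By induction all iterates are bounded by $R'$ in $\HH^{5/2}$ on $[0,\delta(2,R')]$. Applying (\ref{it}) successively on subintervals of length $\delta(k,R')$ bounds them in every $\HH^r$.

For differences use Proposition \ref{lin} with $r=\frac12$ and the $L^2$ energy inequality. On intervals whose length depends only on $R'$, this gives (\ref{it}) with $r=\frac12$ for $U_{n+1}-U_n$ and $U_n-U_{n-1}$. After decreasing $\delta$, the iterates converge in $\HH^{1/2}$, and by interpolation in every $\HH^r$. The same difference estimate for two solutions gives (\ref{weak}). \hfill$\Box$

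\section{Normal form}
This section concerns only equation (\ref{F}). Function spaces are complex. We call a map between Banach spaces {\it regular} if it is bounded and holomorphic on a ball about $0$. By Cauchy's estimates, its derivatives are bounded on a smaller ball. We begin with a form of the Lax identity.

\begin{lemma}\label{lax}
Let $v\in H^\infty$ and $\lambda\in\R$, and put
\[
{\cal L}\phi=(D-\lambda)\phi-\Pi_+(v\phi),\qquad {\cal P}\phi=i\phi''+2\lambda\phi'+2v_+'\phi .
\]
Suppose that $\phi$ and all its derivatives are bounded, that $\hat\phi$ is supported in $[0,\infty)$, and that ${\cal L}\phi$ is constant. Then ${\cal LP}\phi=\Pi_+(B(v)'\phi)$.
\end{lemma}
{\bf Proof:} Differentiation gives ${\cal L}\phi'=\Pi_+(v'\phi)$ and ${\cal L}\phi''=\Pi_+(v''\phi+2v'\phi')$. By the support condition,
\[
{\cal L}(v_+'\phi)=\Pi_+\big(-iv_+''\phi+v_+'(D-\lambda)\phi-vv_+'\phi\big).
\]
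Hence
\[
{\cal LP}\phi=\Pi_+\big(i(v_-''-v_+'')\phi-2v_-'(D-\lambda)\phi-2vv_+'\phi\big).
\]
Here $i(v_-''-v_+'')=|D|v'$. Since $(D-\lambda)\phi$ differs from $\Pi_+(v\phi)$ by a constant, we also have $\Pi_+(v_-'(D-\lambda)\phi)=\Pi_+(v_-'v\phi)$. \hfill$\Box$

\medskip
For small $v\in Y$ define $m_\pm$ and $\ell_\pm$ by
\begin{equation}\label{m}
m_\pm=(1+|D|)^{-1}\Pi_\pm\big(v(1+m_\pm)\big),\qquad \ell_\pm=\log(1+m_\pm).
\end{equation}
By (\ref{prod}) and a Neumann series, these are regular functions of $v$ with values in the algebras $\Pi_\pm H^{\sigma+1/2}$. Put $G(v)=\int vm_-\,dx$.

\begin{prop}\label{low}
There are regular maps $\Gamma,{\cal R}:Y\to Z$ with
\[
d\Gamma(0)f=i(1+|D|)^{-1}(f_+-f_-)
\]
such that, for real $v\in H^\infty$ which are small in $Y$, the number $G(v)$ is real and
\[
P_{\le2}\big(B(v)+d\Gamma(v)B(v)'\big)={\cal R}(v),\qquad dG(v)B(v)'=0 .
\]
\end{prop}
{\bf Proof:} Let $n_\mp=\Pi_\mp(v(1+m_\pm))\in Y$, so that $v(1+m_\pm)=(1\pm D)m_\pm+n_\mp$. Multiply these two equations by $m_\mp$ and subtract:
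\[
v(m_--m_+)=D(m_+m_-)+n_-m_--n_+m_+ .
\]
Thus $\Pi_+(vm_+)=\Pi_+(vm_-)-D\Pi_+(m_+m_-)+n_+m_+$. Insert this into the sum of the equations $(1\pm D)m_\pm=v_\pm+\Pi_\pm(vm_\pm)$. The result is that
\[
\Gamma(v):=i\big(m_+-m_-+\Pi_+(m_+m_-)\big)+J\Big(vm_-+n_+m_++\sum_\pm(\ell_\pm-m_\pm)\Big)
\]
satisfies
\begin{equation}\label{Gp}
v+\Gamma(v)'=\ell_++\ell_- .
\end{equation}
The function $\ell_\pm-m_\pm$ is the product of $m_\pm$ with a power series in $m_\pm$ without constant term. So $\Gamma$ is regular by (\ref{star}), and it has the stated linear part. The product of two functions with frequencies of the same sign has integral zero. Hence $\Gamma(v)$ tends to $0$ at $-\infty$ and to $G(v)$ at $+\infty$.

Now let $v\in H^\infty$ be real. Then $m_\pm\in H^\infty$ by (\ref{m}), and $m_-=\ov{m_+}$. By (\ref{Gp}), $\Gamma(v)$ and $G(v)$ are real. Let a dot denote the derivative in the direction $B(v)'$. Then $\dot m_+$ is the unique solution in $\Pi_+H^{\sigma+1/2}$ of
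\[
(D+1)\dot m_+-\Pi_+(v\dot m_+)=\Pi_+\big(B(v)'(1+m_+)\big).
\]
Lemma \ref{lax} applies with $\lambda=-1$ and $\phi=1+m_+$, because ${\cal L}\phi=1$. It gives $\dot m_+={\cal P}\phi$, that is,
\[
\dot\ell_+=i\ell_+''+i(\ell_+')^2-2\ell_+'+2v_+' .
\]
Add the complex conjugate, use (\ref{Gp}), and integrate from $-\infty$:
\begin{equation}\label{flux}
B(v)+\dot\Gamma=i(\ell_+-\ell_-)'-2(\ell_++\ell_-)+2v+iJ\big((\ell_+')^2-(\ell_-')^2\big).
\end{equation}
Letting $x\to+\infty$ gives $\dot G=0$. Since the frequencies of $\ell_\pm$ have one sign,
\[
P_{\le2}J\big((\ell_\pm')^2\big)=P_{\le2}J\big((P_{\le4}\ell_\pm')^2\big).
\]
The operators $P_{\le2}J:L^1\to Z$, $P_{\le4}:Y\to L^2$ and $P_{\le2}:Y\to Z$ are bounded. Therefore $P_{\le2}$ applied to the right side of (\ref{flux}) defines a regular map ${\cal R}$. \hfill$\Box$

\medskip
We turn to the high frequencies. Let $e_\lambda=e^{i\lambda x}$ and $\Lambda=L^2([1,\infty),\lambda^{2\sigma-1}d\lambda)$. For $\lambda\ge1$ and $v,a_1,a_2\in Y$ consider the equations
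\begin{equation}\label{jost}
g=(\lambda+|D|)^{-1}\Pi_-(vg+a_1e_\lambda\psi),\qquad \psi=1+iJ(a_2e_{-\lambda}g).
\end{equation}

\begin{prop}\label{high}
There is a ball about $0$ in $Y^3$ on which (\ref{jost}) has, for every $\lambda\ge1$, a unique solution $(g,\psi)\in H^{\sigma+1/2}\times Z$. It depends holomorphically on $(v,a_1,a_2)$. For $a_3\in L^1\cap L^2$ the function ${\cal N}(\lambda)=\int a_3e_\lambda(\psi-1)\,dx$ satisfies
\[
\|{\cal N}\|_\Lambda\lesssim\|a_1\|_Y\|a_2\|_Y\|a_3\|_Y ,
\]
and ${\cal N}$ extends to a regular map $Y^4\to\Lambda$.
\end{prop}
{\bf Proof:} First let $1\le\lambda\le2$. Multiplication by $e_{\pm\lambda}$ is uniformly bounded on $Y$. Substitute the second equation of (\ref{jost}) into the first. By (\ref{prod}) and (\ref{star}) the resulting affine map of $g$ is a contraction on $H^{\sigma+1/2}$. This gives existence, uniqueness, holomorphy, and the bound $\|g\|_{H^{\sigma+1/2}}\lesssim\|a_1\|_Y$. By Fubini's theorem and density,
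\[
{\cal N}(\lambda)=i\int a_2C_\lambda\,g\,dx,\qquad C_\lambda(x)=\int_0^\infty e^{i\lambda y}a_3(x+y)\,dy .
\]
We claim that
\begin{equation}\label{kato}
\int_1^2\|a_2C_\lambda\|_Y^2\,d\lambda\lesssim\|a_2\|_Y^2\|a_3\|_Y^2 .
\end{equation}
Split $a_3$ by means of $P_{\le4}$, and note that $C_\lambda'=-i\lambda C_\lambda-a_3$.

\noindent\underline{Case 1:} $\hat a_3$ is supported in $|\xi|\ge4$. Then $C_\lambda=i(D+\lambda)^{-1}a_3$, so $\|C_\lambda\|_Z\lesssim\|a_3\|_Y$, and (\ref{prod}) applies.

\noindent\underline{Case 2:} $\hat a_3$ is supported in $|\xi|\le8$. Plancherel's theorem in $y$ gives
\[
\sup_x\int_1^2\big(|C_\lambda(x)|^2+|C_\lambda'(x)|^2\big)d\lambda\lesssim\|a_3\|^2+\|a_3\|_{L^\infty}^2\lesssim\|a_3\|_Y^2 .
\]
So $f\mapsto fC_\lambda$ maps $L^2$ into $L^2_\lambda L^2_x$ with norm $\lesssim\|a_3\|_Y$. Since $f'C_\lambda=(fC_\lambda)'-fC_\lambda'$, it maps $H^{-1}$ into $L^2_\lambda H^{-1}_x$ with the same bound. Interpolation proves (\ref{kato}).

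It follows that $\|{\cal N}\|_{L^2(1,2)}\lesssim\prod_j\|a_j\|_Y$. For $N\le\lambda\le2N$, replace $v,a_j,\lambda$ by $v^N,a_j^N,\lambda/N$, and replace $g,\psi$ by $g(\cdot/N),\psi(\cdot/N)$. This preserves (\ref{jost}) and the value of ${\cal N}$. By (\ref{scal}) the smallness condition is preserved as well, and
\[
N^{\sigma-\frac12}\|{\cal N}\|_{L^2(N,2N)}\lesssim N^\sigma\prod_j\|a_j^N\|_Y\le N^{-2\sigma}\prod_j\|a_j\|_Y .
\]
Summing over $N$ proves the estimate. For fixed $a_3\in L^1\cap L^2$, the map ${\cal N}$ is bounded into $\Lambda$ and is holomorphic when tested against compactly supported functions of $\lambda$. Hence it is holomorphic. It is linear in $a_3$, so the estimate gives the extension. \hfill$\Box$

\medskip
Fix a small $\ep_0>0$. Call a real function $F$ {\it admissible} if $v=F'\in H^\infty$ and $\|v\|_Y<\ep_0$. Such an $F$ may be unbounded. However, $\|e^{\pm iF}\|_Z$ is finite, and (\ref{prod}) gives $\|e^{\pm iF}\|_Z\le1+c\ep_0\|e^{\pm iF}\|_Z$. So this norm is at most $2$. Put
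\[
a_1=ve^{iF},\qquad a_2=ve^{-iF},\qquad a_3=v_-e^{iF},
\]
and define $\Phi(F)=(\theta(F),\zeta(F))$ by
\[
\theta(F)=P_{\le2}\big(F+\Gamma(v)\big),\qquad
\zeta(F)(\lambda)=\int a_3e_\lambda\,dx+{\cal N}(v,a_1,a_2,a_3)(\lambda).
\]
The integral is understood as a Fourier transform, which is bounded from $Y$ to $\Lambda$. The same formulas define $\Phi(F+h)$ for complex $h\in Z$ with $\|h\|_Z<\ep_0$. Since $Z$ is an algebra which acts on $Y$, the map
\begin{equation}\label{unif}
h\longmapsto\Phi(F+h)-\Phi(F)\in Z\times\Lambda
\end{equation}
is holomorphic on this ball and is bounded there uniformly in $F$.

\begin{prop}\label{conj}
For admissible $F$ we have $d\Phi(F)B(v)=\big({\cal R}(v),-i\lambda^2\zeta(F)\big)$.
\end{prop}
{\bf Proof:} The first component is given by Proposition \ref{low}. For the second, let a dot denote the derivative with respect to $F$ in the direction $h=B(v)$.

We may assume that $\hat v\in C_0^\infty(\R\setminus\{0\})$. Indeed, approximate $v$ in $H^2$ by real functions $v_n$ of this kind, and take primitives with $F_n(0)=F(0)$. Then $e^{\pm iF_n}\to e^{\pm iF}$ pointwise and boundedly. So the corresponding $v,a_j,\dot v,\dot a_j$ converge in $L^2$, and $\zeta,\dot\zeta$ converge in $\Lambda$.

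Now $v_\pm$ and $h$ are Schwartz functions. We shall use that $\Pi_\pm f'\in L^1$ for Schwartz $f$, because its Fourier transform is in $H^1$. Fix $\lambda\ge1$ and put $\phi=e_\lambda e^{iF}\psi+g$. The equations (\ref{jost}) give
\[
(D-\lambda)g=-\Pi_-(v\phi),\qquad (D-\lambda)(\phi-g)=v\phi .
\]
Thus ${\cal L}\phi=0$. It follows that $\hat\phi$ is supported in $[0,\infty)$. By induction $\Pi_+(v\phi)\in H^\infty$, and all derivatives of $\phi$ are bounded. Since $\int v_-g=0$, we have $\zeta=\int v_-\phi$. The last formula and the equation ${\cal L}\phi=0$ also hold along $F+\tau h$ for small $\tau$, and we may differentiate them in $\tau$.

We claim that $\tilde\phi:=\dot\phi-{\cal P}\phi+i\lambda^2\phi$ vanishes. We have ${\cal L}\dot\phi=\Pi_+(h'\phi)$, so ${\cal L}\tilde\phi=0$ by Lemma \ref{lax}. Both
\[
\dot\phi=e_\lambda e^{iF}(ih\psi+\dot\psi)+\dot g
\quad\mbox{and}\quad
{\cal P}\phi-i\lambda^2\phi=-i(D-\lambda)\Pi_+(v\phi)+2v_+'\phi
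\]
are bounded and tend to $0$ at $-\infty$. Put
\[
\tilde g=(\lambda+|D|)^{-1}\Pi_-(v\tilde\phi)\in H^1,\qquad \tilde\psi=e_{-\lambda}e^{-iF}(\tilde\phi-\tilde g).
\]
Then $D\tilde\psi=a_2e_{-\lambda}\tilde g$ and $\tilde\psi(-\infty)=0$. So $(\tilde g,\tilde\psi)$ solves (\ref{jost}) with the constant $1$ replaced by $0$. It vanishes by uniqueness, which proves the claim.

Next, $h_-'=iv_-''-\Pi_-(v^2)'$ and $i\phi''+\lambda\phi'=-\Pi_+(v\phi)'$. Integrating by parts, we find
\begin{align*}
\dot\zeta+i\lambda^2\zeta&=\int h_-'\phi+\int v_-{\cal P}\phi\\
&=2\int v_-(i\phi''+\lambda\phi')+\int\big(2v_-v_+'-\Pi_-(v^2)'\big)\phi\\
&=\int\big(2v_-'v+2v_-v_+'-\Pi_-(v^2)'\big)\phi
=2\int\phi\,\Pi_+(v_+v_-)' .
\end{align*}
The last integrand is in $L^1$ and its Fourier transform is supported in $[0,\infty)$. So its integral is zero. \hfill$\Box$

\begin{prop}\label{bilip}
There is $\ep_1>0$ such that
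\[
\|\Phi(F+h)-\Phi(F)\|_{Z\times\Lambda}\sim\|h\|_Z
\]
whenever $F$ is admissible, $h\in Z$ is real, and $\|F'\|_Y,\|h\|_Z\le\ep_1$.
\end{prop}
{\bf Proof:} By Cauchy's estimates for (\ref{unif}), it suffices to prove
\[
\|h\|_Z\lesssim X:=\|d\Phi(F)h\|_{Z\times\Lambda}+\ep_1\|h\|_Z
\]
with a constant independent of $\ep_1$. Up to errors $O(\ep_1\|h\|_Z)$, the two components of $d\Phi(F)h$ are
\begin{equation}\label{lead}
P_{\le2}h+P_{\le2}\,d\Gamma(0)h'\qquad\mbox{and}\qquad\int e^{iF}h_-'\,e_\lambda\,dx .
\end{equation}
The $x$-derivative of the first expression is $P_{\le2}(1+|D|)^{-1}h'$. Hence $\|P_{\le2}h'\|\lesssim X$. Using the first expression again, we get $\|P_{\le2}h\|_Z\lesssim X$.

Let $E=e^{iF}$ and $\Psi=\Pi_-(1-P_{\le1})$. The second expression in (\ref{lead}) gives $\|\Psi(Eh_-')\|_Y\lesssim X$. We claim that the commutator of $\Psi$ with $E$ has norm $O(\ep_1)$ on $Y$. Put $E_0=P_{\le1}E$. Then
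\[
\|E-E_0\|_Z+\|E_0'\|_{L^\infty}\lesssim\|E'\|_Y\lesssim\ep_1 ,
\]
so by (\ref{prod}) we need only consider $E_0$. The derivative of the symbol of $\Psi$ is in $C_0^\infty$, so $x$ times the kernel of $\Psi$ is a Schwartz function. Thus the commutator with $E_0$ has norm $\lesssim\|E_0'\|_{L^\infty}$ on $L^2$. It annihilates functions with frequencies in $|\xi|\ge4$, and the claim follows.

Since $h$ is real, we conclude that
\[
\|(1-P_{\le2})h\|_Z\lesssim\|\Psi h_-'\|_Y\lesssim\|E\,\Psi h_-'\|_Y\lesssim X.\qquad\Box
\]

For a real smooth solution of (\ref{F}) on $I$, choose any real primitive $F(t_0)$ of $v(t_0)$ and put
\begin{equation}\label{prim}
F(t)=F(t_0)+\int_{t_0}^t\big(-\nu B(v)+f\big)\,dt' .
\end{equation}
Then $F'=v$, and $F-F(t_0)\in C^1(I;Z)$. We obtain the following stability result.

\begin{theorem}\label{stab}
There is $\ep=\ep(\sigma,\nu)>0$ with the following property. Let $|I|\le1$, and let $(v_j,f_j)$, $j=1,2$, be real and smooth and satisfy (\ref{F}), with primitives $F_j$ as in (\ref{prim}). If $\|v_j\|_{L^\infty Y}$, $\|f_j\|_{L^1Z}$ and $\|F_1(t_0)-F_2(t_0)\|_Z$ are at most $\ep$, then
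\[
\|F_1-F_2\|_{L^\infty Z}\lesssim\|F_1(t_0)-F_2(t_0)\|_Z+\|f_1-f_2\|_{L^1Z}.
\]
\end{theorem}
{\bf Proof:} By the chain rule and Proposition \ref{conj},
\[
\partial_t\theta(F_j)=-\nu{\cal R}(v_j)+d\theta(F_j)f_j,\qquad
\partial_t\zeta(F_j)=i\nu\lambda^2\zeta(F_j)+d\zeta(F_j)f_j .
\]
Let $h=F_1-F_2$. As long as $\|h\|_Z\le\ep_1$, Cauchy's estimates give
\begin{gather*}
\|{\cal R}(v_1)-{\cal R}(v_2)\|_Z\lesssim\|h\|_Z,\\
\|d\Phi(F_1)f_1-d\Phi(F_2)f_2\|_{Z\times\Lambda}\lesssim\|f_1-f_2\|_Z+\|f_2\|_Z\|h\|_Z .
\end{gather*}
Multiplication by $e^{i\nu\lambda^2t}$ is unitary on $\Lambda$. Duhamel's formula and Proposition \ref{bilip} therefore give
\[
\|h(t)\|_Z\lesssim\|h(t_0)\|_Z+\|f_1-f_2\|_{L^1Z}+\int_{t_0}^t(1+\|f_2\|_Z)\|h\|_Z\,dt' .
\]
Gronwall's lemma yields the stated bound. If $\ep\ll\ep_1$, this bound keeps $\|h\|_Z$ below $\ep_1/2$. By continuity it holds on all of $I$. \hfill$\Box$

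\section{Conservation laws}
The only conserved quantity of the system that we use is the mass
\[
M:=\|u\|^2 .
\]
This is why no sign condition is needed. For $v$ we use conserved quantities of the unforced equation, and estimate how the forcing changes them. The use of $G$ below $L^2$ follows \cite{Tal,KLV}.

\begin{prop}\label{cons}
Let $v,f$ be real and smooth and satisfy (\ref{F}) on an interval $I$ of any length. If $\|v\|_{L^\infty Y}\le\ep(\sigma)$, then
\begin{equation}\label{c1}
\|v\|_{L^\infty Y}\lesssim\|v(t_0)\|_Y+\|f'\|_{L^1Y}.
\end{equation}
If $k\ge2$ is an integer, $\|v\|_{L^\infty Y}\le\ep(k)$ and $\|f'\|_{L^1Y}\le1$, then
\begin{equation}\label{c2}
\|v\|_{L^\infty H^k}\lesssim\|v(t_0)\|_{H^k}+\|f'\|_{L^1H^k}.
\end{equation}
The constants do not depend on $I$.
\end{prop}
{\bf Proof:} Use (\ref{m}) and Proposition \ref{low} with $\sigma/2$ in place of $\sigma$. The function $G$ is regular on $H^{(\sigma-1)/2}$. For small real $v$, Taylor expansion gives
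\[
G(v)=\frac12\int\frac{|\hat v|^2}{1+|\xi|}\,d\xi+O(|v|_1^3),\qquad |dG(v)w|\lesssim|v|_1|w|_1 .
\]
Put $Q(v)=\sum_NN^{2\sigma}G(v^N)$. By (\ref{scal}), $Q(v)\sim\|v\|_Y^2$. We have $(B(v)')^N=N^2B(v^N)'$, and so $\frac d{dt}G(v^N)=dG(v^N)(f')^N$. Hence
\[
|Q(v(t))-Q(v(t_0))|\lesssim\int_I\sum_NN^{2\sigma}|v|_N|f'|_N\,dt\lesssim\|v\|_{L^\infty Y}\|f'\|_{L^1Y},
\]
which proves (\ref{c1}).

Let $Lw=Dw-\Pi_+(vw)$ on $\Pi_+L^2$. The quantities $\langle L^jv_+,v_+\rangle$, $j\ge0$, are the polynomial conservation laws of the Benjamin--Ono equation: they are constant along $H^\infty$ solutions of $v_t=B(v)'$ (see \cite[Section 1.3]{KLV}). Thus $E_k(v)=\|v_+\|^2+\|L^kv_+\|^2$ satisfies $dE_k(v)B(v)'=0$.

The difference $L^kv_+-D^kv_+$ is a sum of products of at least two factors $\partial_x^{j_i}v$, with $\sum_i(j_i+1)=k+1$ and with projections $\Pi_+$ in between. Sobolev embedding and interpolation give
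\[
\|\partial_x^jw\|_{L^{2/\vartheta}}\lesssim\|w\|_{H^{-1/2}}^{1-\vartheta}\|w\|_{H^k}^\vartheta,\qquad\vartheta=\frac{j+1}{k+1}.
\]
In each product the exponents $\vartheta$ add up to $1$. By H\"older's inequality and the boundedness of $\Pi_+$ on $L^p$ for $2\le p<\infty$, we get $\|L^kv_+-D^kv_+\|\lesssim\ep\|v\|_{H^k}$. So $E_k(v)\sim\|v\|_{H^k}^2$. Replacing one factor $v$ by $f'$ and using Young's inequality, we get in the same way
\[
\Big|\frac d{dt}E_k(v)\Big|=|dE_k(v)f'|\lesssim\|v\|_{H^k}\big(\|f'\|_{H^k}+\|f'\|_Y\|v\|_{H^k}\big).
\]
Gronwall's lemma gives (\ref{c2}). \hfill$\Box$

\section{Almost conservation}
We now show that the $H^\sigma$ norm of $u$ remains under control on long time intervals. Unlike in Section 1, it is essential here that the potential is real.

\begin{lemma}\label{dens}
Let $V,\rho\in H^\infty$, and let $\rho_1,\rho_2\in H^\infty$ satisfy $\|\rho_j\|_{L^1}\le M$. Then
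\begin{gather}
\Big|\int(V-\tau_zV)\rho\,dx\Big|\lesssim\langle Nz\rangle\,|V|_N\,|\rho'|_N,\label{d1}\\
|(\rho_1J\rho_2)'|_N+|(\rho_1J^*\rho_2)'|_N\lesssim M\big(|\rho_1'|_N+|\rho_2'|_N\big).\label{d2}
\end{gather}
\end{lemma}
{\bf Proof:} Estimate (\ref{d1}) follows from Plancherel's theorem and
\[
\frac{|1-e^{-iz\xi}|}{|\xi|}\lesssim\langle Nz\rangle N^{-1}\langle\xi/N\rangle^{\sigma-1}.
\]
In (\ref{d2}) we may take $N=1$ by scaling, and by reflection it suffices to treat $J$. The derivative is $\rho_1'J\rho_2+\rho_1\rho_2$. The first term equals $\int\rho_2(y){\bf 1}_{(y,\infty)}\rho_1'\,dy$, so its norm is $\lesssim M|\rho_1'|_1$.

For the second term write $\rho_j=l_j+h_j$ with $l_j=P_{\le1}\rho_j$. The Gagliardo--Nirenberg and Bernstein inequalities give
\[
\|l_j\|_{L^4}^2\lesssim\|l_j\|_{L^1}\|l_j'\|\lesssim M|\rho_j'|_1,\qquad \|l_j\|_{L^\infty}\lesssim M,\qquad\|h_j\|\lesssim|\rho_j'|_1 .
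\]
This bounds in $L^2$ all products containing $l_1$ or $l_2$. Finally let $1/p=1-\sigma/2$, so that $L^p\subset H^{(\sigma-1)/2}$. With $a=\frac12+\frac\sigma4$, Bernstein's inequality gives
\[
\|P_Kh_j\|_{L^{2p}}\lesssim\min\big(K^aM,\,K^{-a}|\rho_j'|_1\big).
\]
Summing over $K$ yields $\|h_j\|_{L^{2p}}^2\lesssim M|\rho_j'|_1$. This bounds $h_1h_2$ in $L^p$. \hfill$\Box$

\begin{prop}\label{long}
Let $u,V$ be smooth, with $V$ real and $Su=Vu$ on an interval $I$ of any length. Then, with constants independent of $I$,
\begin{align*}
\|u\|_{L^\infty H^\sigma}&\lesssim\|u(t_0)\|_{H^\sigma}+M^{1/2}\|V\|_{L^2Y},\\
\|(|u|^2)'\|_{L^2Y}&\lesssim M^{1/2}\|u(t_0)\|_{H^\sigma}+M\|V\|_{L^2Y}.
\end{align*}
\end{prop}
{\bf Proof:} The mass is conserved. Write $\rho_z=\rho_z^u$. Then $\|\rho_z\|_{L^1}\le M$ and $A_z^u=-i(V-\tau_zV)\rho_z$. Put
\begin{gather*}
b_N^2=\sup_z\frac1N\|P_{\le N}\rho_z'\|^2_{L^2_{xt}},\qquad b^2=\sum_NN^{2\sigma}b_N^2,\\
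\tilde b_N^2=\sup_z\int_I|\rho_z'|_N^2\,dt,\qquad W_N^2=\int_I|V|_N^2\,dt .
\end{gather*}
The number $b$ is finite, because $u$ is smooth and $\sigma<\frac12$. We have $\tilde b_N^2\lesssim\sum_{K\ge N}(K/N)^\sigma b_K^2$. Together with (\ref{scal}) this gives
\begin{equation}\label{sum}
\|(|u|^2)'\|_{L^2Y}^2\lesssim\sum_NN^{2\sigma}\tilde b_N^2\lesssim b^2,\qquad
\sum_NN^{2\sigma}W_N\tilde b_N\lesssim b\,\|V\|_{L^2Y}.
\end{equation}

\noindent\underline{Estimate of $b$:} Apply Lemma \ref{mor} with $w=\tau_yu$. By (\ref{M1}), uniformly in $y$,
\[
|I_N(t)|\lesssim M\int\min(1,|\xi|/N)\,|\hat u(\xi,t)|^2\,d\xi .
\]
The two $x$-integrals in the remainder of (\ref{M2}) are
\[
-i\int(V-\tau_zV)\,\rho_z\,J\ov{\tau_y\rho_z}\,dx
\qquad\mbox{and}\qquad
i\int(V-\tau_zV)\,\ov{\rho_z}\,J^*\tau_{-y}\rho_z\,dx .
\]
By Lemma \ref{dens}, each is $\lesssim M\langle Nz\rangle|V|_N|\rho_z'|_N$. Since $\int|\varphi_N(z)|\langle Nz\rangle\,dz\lesssim1$, the time integral of the remainder is $\lesssim MW_N\tilde b_N$. Integrate (\ref{M2}) over $I$, take the supremum over $y$, and sum with the weights $N^{2\sigma}$. Only the values of $I_N$ at the two endpoints occur, and $\sum_NN^{2\sigma}\min(1,|\xi|/N)\lesssim\langle\xi\rangle^{2\sigma}$. Hence
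\begin{equation}\label{eb}
b^2\lesssim M\|u\|_{L^\infty H^\sigma}^2+Mb\,\|V\|_{L^2Y}.
\end{equation}

\noindent\underline{Estimate of $u$:} Let $M_N=M-\langle u,P_{\le N}u\rangle\ge0$. Then $M+\sum_NN^{2\sigma}M_N\sim\|u\|_{H^\sigma}^2$. The quantity $\langle u,P_{\le N}u\rangle$ is the average in $z$ of $\int\rho_z\,dx$ against the kernel of $P_{\le N}$, and
\[
\frac d{dt}\int\rho_z\,dx=-i\int(V-\tau_zV)\rho_z\,dx .
\]
By (\ref{d1}), $|M_N(t)-M_N(t_0)|\lesssim W_N\tilde b_N$. Thus
\begin{equation}\label{eu}
\|u\|_{L^\infty H^\sigma}^2\lesssim\|u(t_0)\|_{H^\sigma}^2+b\,\|V\|_{L^2Y}.
\end{equation}

From (\ref{eb}) and (\ref{eu}) we get $b\lesssim M^{1/2}\|u(t_0)\|_{H^\sigma}+M\|V\|_{L^2Y}$. Insert this into (\ref{sum}) and (\ref{eu}). \hfill$\Box$

\section{Global existence}
The system is invariant under $(u,v)(x,t)\mapsto(\ov u,v)(-x,-t)$, so we consider only $t\ge0$. For $\kappa\ge1$ put
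\[
u^{(\kappa)}(x,t)=\kappa^{-1/2}u\Big(\frac x\kappa,\frac t{\kappa^2}\Big),\qquad
v^{(\kappa)}(x,t)=\kappa^{-1}v\Big(\frac x\kappa,\frac t{\kappa^2}\Big).
\]
This preserves the mass and the coefficients $\mu,\nu$. It replaces $\alpha,\beta,\gamma$ by $\alpha/\kappa,\beta/\kappa,\gamma/\kappa$. A unit time interval becomes one of length $\kappa^2$, and the factor $\kappa^{-1}$ exactly compensates for this in the $L^2_t$ norms of Proposition \ref{long}.

\begin{prop}\label{apr}
Every smooth solution on $[0,T]$ satisfies
\[
\|U(t)\|_{\HH^\sigma}\le Ce^{Ct}\big(1+\|U_0\|_{\HH^\sigma}\big)^{\frac1{2\sigma}},
\]
where $C$ depends only on $\sigma$, the coefficients, and an upper bound for $M$.
\end{prop}
{\bf Proof:} In this proof all constants may depend on the quantities just listed. Put
\[
n(\kappa,t)=\|u^{(\kappa)}(\kappa^2t)\|_{\dot H^\sigma}+\|v^{(\kappa)}(\kappa^2t)\|_Y .
\]
By (\ref{scal}) and a comparison of Fourier weights, for $A\ge1$,
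\begin{equation}\label{n}
n(A\kappa,t)\le A^{-\sigma}n(\kappa,t),\qquad\|U(t)\|_{\HH^\sigma}\lesssim M^{1/2}+\kappa^{1/2}n(\kappa,t).
\end{equation}
We claim that there are $\eta,\delta\in(0,1]$ and $\kappa_*,C_0\ge1$ such that
\begin{equation}\label{step}
\kappa\ge\kappa_*,\quad n(\kappa,t_1)\le\eta\quad\Longrightarrow\quad n(\kappa,t)\le C_0\ \mbox{ for } t_1\le t\le\min(t_1+\delta,T).
\end{equation}

Let $\ep\le1$ be as in (\ref{c1}), and let $\eta<\ep$. We work with the scaled solution and drop the superscripts. Let $I$ be an interval starting at $\kappa^2t_1$, of length at most $\kappa^2\delta$, on which $\|v\|_Y\le\ep$. Put $V=\kappa^{-1}(\alpha v+\gamma|u|^2)$ and $X=\|(|u|^2)'\|_{L^2(I;Y)}$. Since $\||u|^2\|_Y\lesssim M+\|(|u|^2)'\|_Y$, we have
\[
\|V\|_{L^2Y}\le C\delta^{1/2}+C\kappa^{-1}X .
\]
Proposition \ref{long} gives $X+\|u\|_{L^\infty H^\sigma}\le C+C\kappa^{-1}X$. For large $\kappa_*$ the last term can be absorbed. Then (\ref{c1}) gives
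\[
\|v\|_{L^\infty Y}\le C\eta+C\kappa^{-1}|I|^{1/2}X\le C(\eta+\delta^{1/2}).
\]
This is at most $\ep/2$ if $\eta$ and $\delta$ are small. A continuity argument proves (\ref{step}).

Now choose $\kappa_0=C(1+\|U_0\|_{\HH^\sigma})^{1/\sigma}\ge\kappa_*$ with $n(\kappa_0,0)\le\eta$, and put $\kappa_j=(C_0/\eta)^{j/\sigma}\kappa_0$. By (\ref{n}), (\ref{step}) and induction, $n(\kappa_j,j\delta)\le\eta$, and $n(\kappa_j,t)\le C_0$ for $j\delta\le t\le(j+1)\delta$, as long as these times lie in $[0,T]$. The second inequality in (\ref{n}) completes the proof. \hfill$\Box$

\begin{prop}\label{glob}
Every $U_0\in\HH^\infty$ has a global smooth solution. Let $k\ge2$ be an integer and $r=k+\frac12$. If $\|U_0\|_{\HH^\sigma}\le R$, then on $[0,T]$
\begin{equation}\label{tame}
\|U\|_{L^\infty\HH^r}\le C(k,R,T)\|U_0\|_{\HH^r}.
\end{equation}
If also $\tilde U_0\in\HH^\infty$, $\|\tilde U_0\|_{\HH^\sigma}\le R$, and $v_0-\tilde v_0=h'$ with a real $h\in Z$, then
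\begin{equation}\label{lip}
\|U-\tilde U\|_{L^\infty\HH^\sigma}\le C(R,T)\big(\|u_0-\tilde u_0\|_{H^\sigma}+\|h\|_Z\big).
\end{equation}
\end{prop}
{\bf Proof:} Consider a smooth solution on $[0,T']$ with $T'\le T$. By Proposition \ref{apr} it is bounded in $\HH^\sigma$ in terms of $R$ and $T$. The pair $(\kappa^{-1/4}u^{(\kappa)},v^{(\kappa)})$ solves the system with coupling constants $\kappa^{-1}\alpha$, $\kappa^{-1/2}\beta$, $\kappa^{-1/2}\gamma$. Taking $\kappa=\kappa(\ep,R,T)$ large, we may therefore assume
\[
\|u\|_{L^\infty H^\sigma}+\|v\|_{L^\infty Y}+|\alpha|+|\beta|+|\gamma|\le\ep ,
\]
where $\ep$ is as small as we wish in terms of $\sigma,\nu,k$. The scaling changes the norms and $T$ by factors depending only on $\kappa$ and $k$. It remains to prove estimates on intervals $I$ with $|I|\le1$, and to iterate them.

Put $V=\alpha v+\gamma|u|^2$ and $f=\beta|u|^2$. By (\ref{prod}), $\|V\|_{L^2Y}\lesssim\ep$. Proposition \ref{lin} gives, in turn,
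\[
[u]_\sigma\lesssim\ep,\qquad\|f\|_{L^1Z}\lesssim\ep,\qquad\||u|^2\|_{L^2H^{k+1}}\lesssim[u]_r .
\]
By (\ref{duh}) and (\ref{c2}),
\[
[u]_r+\|v\|_{L^\infty H^k}\lesssim\|U(t_0)\|_{\HH^r}+\ep\big([u]_r+\|v\|_{L^\infty H^k}\big).
\]
Absorbing the last term and iterating proves (\ref{tame}) on $[0,T']$, uniformly in $T'$. The case $k=2$ and Theorem \ref{loc} show that the solution is global.

For (\ref{lip}) scale both solutions in the same way. Choose primitives as in (\ref{prim}) with $F(0)-\tilde F(0)=h(\cdot/\kappa)$, and put
\[
\Delta(t)=\|u(t)-\tilde u(t)\|_{H^\sigma}+\|F(t)-\tilde F(t)\|_Z .
\]
This function is finite and continuous. We have $S(u-\tilde u)=V(u-\tilde u)+(V-\tilde V)\tilde u$, and $\|V-\tilde V\|_Y\lesssim\Delta$ by (\ref{prod}). Proposition \ref{lin} with $r=\sigma$ gives
\[
[u-\tilde u]_\sigma+\|f-\tilde f\|_{L^1Z}\lesssim\Delta(t_0)+\ep\sup_I\Delta .
\]
If $\Delta(t_0)\le\ep$, Theorem \ref{stab} applies. After absorption it yields $\sup_I\Delta\lesssim\Delta(t_0)$. Iteration proves (\ref{lip}) whenever $\|u_0-\tilde u_0\|_{H^\sigma}+\|h\|_Z$ is below a threshold depending on $R$ and $T$. In general, divide the segment from $U_0$ to $\tilde U_0$ into equal pieces below this threshold and add the estimates. The segment stays in the ball of radius $R$. \hfill$\Box$

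\medskip
We pass to rough data by an approximation argument as in \cite{BS,IK}. Let $s>0$. Choose $0<\sigma<\min(s,\frac12)$ and an integer $k\ge2$ with $r=k+\frac12>s$. Let $\|U_0\|_{\HH^s}\le R$, and let $U_N$ be the smooth solution with data $P_{\le N}U_0$. Constants may now depend on $R$ and $T$. Put
\[
c_N=N^{s-r}\|P_{\le4N}U_0\|_{\HH^r}.
\]
The data of $U_{2N}$ and $U_N$ differ by $P_{2N}U_0$, which has no frequencies in $(-1,1)$. Hence $P_{2N}v_0$ has a real primitive with $Z$ norm $\lesssim\|P_{2N}v_0\|_Y$. By (\ref{lip}) and (\ref{tame}),
\[
\|U_{2N}-U_N\|_{L^\infty\HH^\sigma}\lesssim N^{\sigma-s}c_N,\qquad\|U_{2N}-U_N\|_{L^\infty\HH^r}\lesssim N^{r-s}c_N .
\]
Therefore
\[
\|P_K(U_{2N}-U_N)\|_{L^\infty\HH^s}\lesssim c_N\min\big((K/N)^{s-\sigma},(N/K)^{r-s}\big).
\]
For dyadic $N_1>N_0$, Schur's test gives
\[
\|U_{N_1}-U_{N_0}\|^2_{L^\infty\HH^s}\lesssim\sum_{N\ge N_0}c_N^2\lesssim\big\|\min(1,\langle D\rangle/N_0)^{r-s}U_0\big\|_{\HH^s}^2 .
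\]
The right side tends to $0$ as $N_0\to\infty$, uniformly for $U_0$ in a compact subset of $\HH^s$.

For fixed $N$, the map $U_0\mapsto U_N$ is continuous from $\HH^s$ to $C([0,T];\HH^s)$, by (\ref{weak}), (\ref{tame}) and interpolation. So $U=\lim U_N$ exists and depends continuously on $U_0$. The same interpolation shows that $U$ is the smooth solution when $U_0\in\HH^\infty$. Since $\HH^\infty$ is dense in $\HH^s$, we arrive at the main result.

\begin{theorem}\label{main}
Let $\alpha,\beta,\gamma,\mu,\nu\in\R$ with $\mu\nu\ne0$, and let $s>0$. Then (\ref{S})--(\ref{data}) is globally well-posed in $\HH^s=H^s\times H^{s-1/2}$. More precisely, every $U_0\in\HH^\infty$ has a unique global smooth solution, and for every $T>0$ the solution map extends uniquely to a continuous map
\[
\HH^s\longrightarrow C([-T,T];\HH^s).
\]
\end{theorem}

By continuity the extension is a flow. For $s\ge\frac12$ one can pass to the limit in every term of the equations, so its orbits are distributional solutions. For $s<0$ no continuous extension exists, already for $u=0$: the Benjamin--Ono solitons converge in $H^{s-1/2}$ to a multiple of the Dirac mass at $t=0$ as their speed tends to infinity, but they do not converge at any other time \cite{BL,KLV,DF}.

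Finally, apply Proposition \ref{apr} and (\ref{lip}) with $\sigma=s$ to the data $P_{\le N}U_0$ and $P_{\le N}\tilde U_0$, and let $N\to\infty$. Since $\|P_{\le N}h\|_Z\lesssim\|h\|_Z$, this gives the following bounds.

\begin{theorem}
Let $0<s<\frac12$. The solutions of Theorem \ref{main} satisfy
\[
\|U(t)\|_{\HH^s}\le Ce^{C|t|}\big(1+\|U_0\|_{\HH^s}\big)^{\frac1{2s}}\qquad(t\in\R),
\]
where $C$ depends only on $s$, the coefficients and $\|u_0\|_{L^2}$. If $U_0$ and $\tilde U_0$ have norm at most $R$ in $\HH^s$, and $v_0-\tilde v_0$ has a bounded real primitive $h$, then
\[
\sup_{|t|\le T}\|U(t)-\tilde U(t)\|_{\HH^s}\le C(R,T)\big(\|U_0-\tilde U_0\|_{\HH^s}+\|h\|_{L^\infty}\big).
\]
\end{theorem}

\end{document}
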